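\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Analysis of Pruning for\\ Simultaneous Nearest Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Simultaneous Nearest Neighbor Search, $k$ queries must be labeled by data points so that each label is close to its query, and queries adjacent in a given graph receive labels close to each other. Indyk, Kleinberg, Mahabadi and Yuan bounded the loss caused by discarding all data points except the nearest neighbors of the queries. The loss is a factor of $O(\log k/\log\log k)$ in general, $O(\delta)$ in $\delta$-padded decomposable metrics, and $O(r)$ for graphs of pseudoarboricity $r$. It can be $\Omega(r)$ for every $r\le\sqrt{\log k}$. Their proof depends on rounding theorems for the $0$-extension problem and on the existence of expanders.

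We give a short proof of all these bounds that uses no outside result. For the general bound, we round distances up to randomly shifted powers of a number close to $\ln k$, and send each point to its nearest surviving label, breaking ties by a random order. The analysis consists of one deterministic inequality and linearity of expectation. For the lower bound, we count the edges of a forest in a greedily built graph.
\end{abstract}

\section{Introduction}

A nearest neighbor query asks for the point of a data set $P$ that is closest to a given point $q$. When several queries come from one object, such as the patches of an image, their answers should also agree with one another. Indyk, Kleinberg, Mahabadi and Yuan~\cite{IKMY} studied this requirement under the name \emph{Simultaneous Nearest Neighbor Search} (SNN). Given queries $Q=\{q_1,\dots,q_k\}$ and a compatibility graph $G=(Q,E)$, one looks for \emph{labels} $p_1,\dots,p_k\in P$ minimizing
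\begin{equation}\label{eq:cost}
\sum_{i=1}^k d(q_i,p_i)+\sum_{(q_i,q_j)\in E} d(p_i,p_j).
\end{equation}
Their \emph{Independent Nearest Neighbors} (INN) algorithm keeps one nearest neighbor of each query, and optimizes~\eqref{eq:cost} over these labels only. The factor by which this raises the optimum is the \emph{pruning gap}. The main theorem of~\cite{IKMY} bounds it from above and from below.

\subsection{Our results}
We reprove that theorem in full, from first principles. Write $H_k=1+\frac12+\dots+\frac1k$. We show that the pruning gap is at most $3+6H_k/\ln(1+H_k)$ on every instance, at most $16\delta+21$ in a $\delta$-padded decomposable metric, and at most $4r+3$ when $G$ has pseudoarboricity $r$. We also obtain the lower bounds $\Omega(\sqrt{\log k})$ and, for $r\le\sqrt{\log k}$, $\Omega(r)$.

The contribution is the proof. In~\cite{IKMY} the first two upper bounds are deduced from the rounding algorithms of Fakcharoenphol, Harrelson, Rao and Talwar~\cite{FHRT} and of Lee and Naor~\cite{LN04}, whose analyses contain most of the work. Here that work is included, and takes about a page.

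\subsection{Our techniques}
As in~\cite{IKMY}, we move an optimal labeling onto the surviving labels by a random map that stretches distances little in expectation. The main difficulty is to get stretch $O(\log k/\log\log k)$. The closest earlier arguments are that of~\cite{FHRT}, its counterpart for Lipschitz extension by Lee and Naor~\cite{LN05}, and Basso's streamlined account of the latter~\cite{Basso}. They analyze a random partition at each scale in terms of the local growth of the point set, deal with the passage from one scale to the next, and average over $\Theta(\log\log k)$ scales so that the growth terms telescope. Gupta and Talwar~\cite{GT} gave a rule with no scales, namely a nearest neighbor map for randomly rescaled distances, but its guarantee is $O(\log k)$.

Our map is also a nearest neighbor map, for distances rounded up to a random geometric progression of ratio $M$. We use two properties of this rounding. First, it is monotone and its expectation is linear, so the expected absolute difference of two rounded numbers is known exactly. Second, if two rounded numbers differ, their difference is at least $M-1$ times the smaller one. The second property bounds the entire cost of separating two points by differences of rounded distances, and the first evaluates this bound. There is no separation probability to estimate and no sum over scales, and pairs that straddle two scales need no treatment of their own.

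The ingredients of the map are known. The random order and the harmonic sum it produces are due to Calinescu, Karloff and Rabani~\cite{CKR}. Gaining a factor $\log\log k$ by drawing the radius from a wide range is the idea of~\cite{FHRT}, and our map can be seen as a variant of theirs. Randomly shifted geometric progressions are a standard device, used for instance in~\cite{KRT,GK}. What we add is the analysis through inequality~\eqref{eq:key}. For decomposable metrics we keep the approach of~\cite{LN04,Archer}, where each point uses a partition at the scale of its distance from the surviving labels, and we analyze it with the same two properties.

For sparse graphs, \cite{IKMY} selects a designated neighbor of every query by an auxiliary minimization. We show that the ordinary nearest neighbor map gives the same constant. For the lower bound we keep the construction of~\cite{CKR,IKMY}, which attaches a long pendant edge to each vertex of a bounded-degree graph. We replace their expander by a maximal graph without short cycles, in the spirit of Erd\H{o}s and Sachs~\cite{ES}, and the case analysis of~\cite{IKMY} becomes a single count. Large girth is a familiar obstruction to metric decomposition~\cite{Bartal}, and was recently used for a $\sqrt{\log k}$ lower bound on Lipschitz extension~\cite{CMMV}.

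\section{Definitions and Preliminaries}

Throughout, $(X,d)$ is a metric space containing the finite set $P$ and the queries $Q$. The minimum of~\eqref{eq:cost} over labels from a set $S$ is denoted $\cost(Q,G,S)$. The graph $G$ may have parallel edges, as it does in the lower bound of~\cite{IKMY}.

\begin{definition}
The \emph{pseudoarboricity} of $G$ is the smallest possible maximum out-degree of an orientation of its edges.
\end{definition}

\begin{definition}
Following~\cite{IKMY}, we call $(X,d)$ \emph{$\delta$-padded decomposable} if for each $L>0$ it has a random partition into clusters of diameter at most $L$ that separates any two points $x,y$ with probability at most $\delta\,d(x,y)/L$.
\end{definition}

\noindent If $X$ has two distinct points $x,y$, then letting $L$ increase to $d(x,y)$ shows that $\delta\ge1$.

\subsection{$0$-Extension and retractions}
The $0$-extension problem of Karzanov~\cite{Karzanov} asks for a map from the vertices of a graph to a metric set of terminals that fixes the terminals and minimizes the total length of the edges. Its metric relaxation is rounded by maps of the following kind.

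\begin{definition}
Let $T\subseteq P$ be a nonempty set, whose points we call \emph{terminals}. A \emph{retraction of stretch $\beta$} is a random map $f:P\to T$ such that $f(t)=t$ for all $t\in T$, and $\E\,d(f(x),f(y))\le\beta\,d(x,y)$ for all $x,y\in P$.
\end{definition}

\noindent For $k$ terminals, Calinescu et al.~\cite{CKR} achieved stretch $O(\log k)$, and Fakcharoenphol et al.~\cite{FHRT} achieved $O(\log k/\log\log k)$. The integrality gap $\Omega(\sqrt{\log k})$ of~\cite{CKR} was raised to $\Omega(\log^{2/3}k)$ by Schwartz and Tur~\cite{ST}, and recently to $\Omega(\log^{1-\varepsilon}k)$ by Chen and Zhu~\cite{CZ}. None of these results is used below.

We write $D(x)=\min_{t\in T}d(x,t)$. By the triangle inequality, $|D(x)-D(y)|\le d(x,y)$.

\subsection{Rounding distances}
Fix $M>1$ and draw $u$ uniformly from $[0,1)$. For $a>0$, let $\rho(a)$ be the smallest number of the form $M^{j+u}$, $j\in\mathbb Z$, that is at least $a$. Let $\rho(0)=0$. The function $\rho$ is nondecreasing, and of any two distinct values it takes, the larger is at least $M$ times the smaller.

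\begin{lemma}\label{lem:round}
For all $a,b\ge0$, we have $\E\,|\rho(a)-\rho(b)|=\frac{M-1}{\ln M}\,|a-b|$.
\end{lemma}
\begin{proof}
For $a>0$, the number $\log_M(\rho(a)/a)$ is the fractional part of $u-\log_M a$, so it is uniform in $[0,1)$. Hence $\E\,\rho(a)=a\int_0^1M^z\,dz=a\,\frac{M-1}{\ln M}$, which is also true for $a=0$. If $a\ge b$ then $|\rho(a)-\rho(b)|=\rho(a)-\rho(b)$, and we subtract.
\end{proof}

\section{Independent Nearest Neighbors Algorithm}

INN finds a nearest neighbor $\hat p_i\in P$ of each query $q_i$, and then solves the instance with the label set $\hat P=\{\hat p_1,\dots,\hat p_k\}$.

\begin{definition}
The \emph{pruning gap} of an instance is $\alpha=\cost(Q,G,\hat P)/\cost(Q,G,P)$, where $0/0$ is read as $1$.
\end{definition}

The next statement is the main theorem of~\cite{IKMY}, with explicit constants in the upper bounds. Parts (a) and (b) are proved in Section~\ref{sec:general}, part (c) in Section~\ref{sec:sparse}, and part (d) in Section~\ref{sec:lower}.

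\begin{theorem}\label{thm:main}
For instances with $k$ queries, the pruning gap of INN satisfies the following.
\begin{enumerate}
\item[(a)] On every instance, $\alpha\le3+6H_k/\ln(1+H_k)=O(\log k/\log\log k)$.
\item[(b)] If $(X,d)$ is $\delta$-padded decomposable, then $\alpha\le16\delta+21=O(\delta)$.
\item[(c)] If $G$ has pseudoarboricity $r$, then $\alpha\le4r+3$.
\item[(d)] Whenever $1\le r\le\sqrt{\log k}$, some instance of pseudoarboricity at most $r$ has $\alpha=\Omega(r)$. In particular, some instance has $\alpha=\Omega(\sqrt{\log k})$.
\end{enumerate}
\end{theorem}

In this section the terminals are $T=\hat P$, and $p_1^*,\dots,p_k^*$ is an optimal labeling from $P$. Since $d(q_i,\hat p_i)\le d(q_i,p_i^*)$, we have
\begin{equation}\label{eq:near}
D(p_i^*)\le d(\hat p_i,p_i^*)\le2\,d(q_i,p_i^*).
\end{equation}
Each upper bound comes from giving $q_i$ the label $f(p_i^*)$, for a suitable map $f:P\to T$.

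\subsection{Bounding the pruning gap using rounded distances}\label{sec:general}

We begin with the reduction of~\cite{IKMY}, phrased for retractions.

\begin{lemma}\label{lem:reduction}
If there is a retraction of stretch $\beta$, then $\alpha\le2\beta+1$.
\end{lemma}
\begin{proof}
As $f$ fixes $\hat p_i$, we have $d(q_i,f(p_i^*))\le d(q_i,\hat p_i)+d(f(\hat p_i),f(p_i^*))$. By~\eqref{eq:near}, the expectation of this is at most $(1+2\beta)\,d(q_i,p_i^*)$. An edge $(q_i,q_j)$ has expected cost at most $\beta\,d(p_i^*,p_j^*)$. So some outcome of $f$ gives a labeling of cost at most $(2\beta+1)\cost(Q,G,P)$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:main}
For every $M>1$ there is a retraction of stretch $1+\dfrac{M-1+2H_k}{\ln M}$.
\end{lemma}
\begin{proof}
Order $T$ uniformly at random, independently of $u$, and let
\[
f(x)=\text{the earliest terminal among those that minimize }\rho(d(x,t)).
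\]
The minimum value is $R(x)=\rho(D(x))$. Thus $d(x,f(x))\le R(x)$, and in particular $f$ fixes $T$.

Fix $x,y\in P$. Number the terminals $t_1,t_2,\dots$ by nondecreasing distance from the set $\{x,y\}$, in a way that does not depend on the random choices. Call $t_i$ a \emph{record} if it is the earliest of $t_1,\dots,t_i$ in the random order, and put $\Delta_i=|\rho(d(x,t_i))-\rho(d(y,t_i))|$. We claim that in every outcome
\begin{equation}\label{eq:key}
d(f(x),f(y))\le d(x,y)+|R(x)-R(y)|+\frac{2}{M-1}\sum_{i:\ t_i\text{ is a record}}\Delta_i .
\end{equation}
We may assume $f(x)\ne f(y)$. With $R=\min\{R(x),R(y)\}$, the triangle inequality gives
\[
d(f(x),f(y))\le R(x)+d(x,y)+R(y)=d(x,y)+|R(x)-R(y)|+2R .
\]
Now $R$ is the least rounded distance from $x$ or $y$ to a terminal. Since $\rho$ is nondecreasing, the terminals attaining it form an initial segment of $t_1,t_2,\dots$, so the earliest of them, say $t_i$, is a record. If $t_i$ were at rounded distance $R$ from both $x$ and $y$, then both would choose it. Hence one of these two rounded distances is $R$, while the other is larger and therefore at least $MR$. So $R\le\Delta_i/(M-1)$, which proves~\eqref{eq:key}.

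By Lemma~\ref{lem:round}, both $|R(x)-R(y)|$ and $\Delta_i$ have expectation at most $\frac{M-1}{\ln M}\,d(x,y)$. The terminal $t_i$ is a record with probability $1/i$, independently of $\Delta_i$, and there are at most $k$ terminals. Taking expectations in~\eqref{eq:key} completes the proof.
\end{proof}

For decomposable metrics, the given partitions take the place of the random order.

\begin{lemma}\label{lem:padded}
If $(X,d)$ is $\delta$-padded decomposable, there is a retraction of stretch $8\delta+10$.
\end{lemma}
\begin{proof}
Take $M=2$, and again let $R(x)=\rho(D(x))$. For each $j\in\mathbb Z$, independently of $u$, draw a partition as in the definition with $L=2^j$, and let $\Pi_j$ be its restriction to $P$. Assign to each cluster a terminal nearest to it. Let $f$ fix $T$, and send a point $x$ with $R(x)=2^{j+u}$ to the terminal assigned to its cluster in $\Pi_j$. That terminal is within $2^j+D(x)\le2R(x)$ of $x$. Therefore
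\[
d(f(x),f(y))\le d(x,y)+2\,(R(x)+R(y))\cdot\mathbf 1[f(x)\ne f(y)].
\]
Condition on $u$, and consider the last term. It vanishes if $R(x)=R(y)=0$. If $R(x)=R(y)=2^{j+u}$, it is at most $8\cdot2^j$ and vanishes unless $\Pi_j$ separates $x$ from $y$, so its expectation is at most $8\delta\,d(x,y)$. If $R(x)\ne R(y)$, the larger is at least twice the smaller, so the term is at most $6\,|R(x)-R(y)|$. Averaging over $u$ with Lemma~\ref{lem:round}, the stretch is at most $1+8\delta+6/\ln2\le8\delta+10$.
\end{proof}

Applying Lemma~\ref{lem:reduction} to Lemma~\ref{lem:main} with $M=1+H_k$, and then to Lemma~\ref{lem:padded}, gives parts (a) and (b).

\begin{corollary}
Every instance has $\alpha\le3+6H_k/\ln(1+H_k)$. Every instance in a $\delta$-padded decomposable metric has $\alpha\le16\delta+21$.
\end{corollary}

\subsection{Sparse Graphs}\label{sec:sparse}

Part (c) needs neither rounding nor randomness.

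\begin{lemma}
If $G$ has pseudoarboricity $r$, then $\alpha\le4r+3$.
\end{lemma}
\begin{proof}
Let $f(x)$ be a terminal nearest to $x$, and orient $G$ with out-degrees at most $r$. By~\eqref{eq:near}, the query $q_i$ pays at most $d(q_i,p_i^*)+D(p_i^*)\le3\,d(q_i,p_i^*)$. An edge directed from $q_i$ to $q_j$ pays at most
\[
D(p_i^*)+d(p_i^*,p_j^*)+D(p_j^*)\le2D(p_i^*)+2\,d(p_i^*,p_j^*)\le4\,d(q_i,p_i^*)+2\,d(p_i^*,p_j^*).
\]
In the total, each $d(q_i,p_i^*)$ has coefficient at most $4r+3$, and each edge term has coefficient $2$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We now build an instance in which every labeling from $\hat P$ either gives many queries a distant label, or gives different labels to the ends of many edges.

\begin{lemma}\label{lem:lower}
Let $k\ge100$ and $s\ge1$ be integers, and let $h=\lfloor\log_{25}(k/4)\rfloor$. There is an instance with $k$ queries and $2k$ data points in which $G$ has maximum degree at most $4s$ and
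\[
\alpha\ge\min\Bigl\{\frac s3,\ \frac h{24s}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be a simple graph on $v_1,\dots,v_k$ that is edge-maximal subject to having all degrees at most $4$ and no cycle of length at most $2h+1$. Any two vertices of degree less than $4$ are within distance $2h$, since otherwise we could join them. So there are at most $1+4+\dots+4^{2h}\le5^{2h}\le k/4$ such vertices, and $\Gamma$ has between $3k/2$ and $2k$ edges. Every ball of radius $h$ in $\Gamma$ induces a tree, because an edge outside its breadth-first tree would close a cycle of length at most $2h+1$.

Give the vertices the metric $d(v_i,v_j)=\min\{d_\Gamma(v_i,v_j),h\}$, where $d_\Gamma$ is the graph distance. Attach the query $q_i$ to $v_i$ as a leaf at distance $s$, so that $d(q_i,v_j)=s+d(v_i,v_j)$, and $d(q_i,q_j)=2s+d(v_i,v_j)$ for $i\ne j$. Let $P=X$ consist of these $2k$ points. Then $\hat P=Q$. Let $G$ have $s$ copies of $(q_i,q_j)$ for each edge $(v_i,v_j)$ of $\Gamma$. Labeling each $q_i$ by $v_i$ shows that
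\[
\cost(Q,G,P)\le ks+2ks=3ks .
\]

Consider any labeling $q_i\mapsto q_{\sigma(i)}$ from $\hat P$. Say that it \emph{cuts} an edge $(v_i,v_j)$ of $\Gamma$ if $\sigma(i)\ne\sigma(j)$, and call $v_i$ \emph{far} if $d_\Gamma(v_i,v_{\sigma(i)})>h$. Suppose there are $a$ cut edges and $b$ far vertices, and delete all of them from $\Gamma$. On each remaining component $\sigma$ is constant, so the component lies in a ball of radius $h$ and is a tree. Thus fewer than $k$ edges remain. At most $a+4b$ edges were removed, so $a+4b\ge k/2$.

A cut edge has $s$ copies in $G$, each of which costs at least $2s$. The query at a far vertex costs at least $h$. The labeling therefore costs at least
\[
2s^2a+hb\ge\min\{2s^2,h/4\}\cdot k/2 .
\]
Dividing by $3ks$ gives the claim.
\end{proof}

Part (d) follows, and with it Theorem~\ref{thm:main}.

\begin{corollary}
Whenever $1\le r\le\sqrt{\log k}$, some instance with $k$ queries and pseudoarboricity at most $r$ has $\alpha=\Omega(r)$. The choice $r=\sqrt{\log k}$ gives $\alpha=\Omega(\sqrt{\log k})$.
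\end{corollary}
\begin{proof}
If $r<4$ or $k<100$, then $r=O(1)$, and any edgeless instance will do because $\alpha\ge1$. Otherwise apply Lemma~\ref{lem:lower} with $s=\lfloor r/4\rfloor\ge r/8$. The pseudoarboricity is at most the maximum degree, which is at most $r$, and $h/s=\Omega((\log k)/r)=\Omega(r)$.
\end{proof}

\end{document}
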